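\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\HH}{\mathrm{H}^0}
\newcommand{\dd}{\,\mathrm{d}}

\title[Chebyshev transforms and the $d_1$-distance]{Chebyshev transforms, the $d_1$-distance and the density of valuative singularities}
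\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension at least $2$. We prove that the $d_1$-distance between two K\"ahler potentials on an ample line bundle is the supremum, over all Okounkov bodies, of the $L^1$-distance between their Chebyshev transforms. More generally, on partial Okounkov bodies of big line bundles, the transforms of two metrics determine their whole relative spectral measure. We also prove that every model potential of positive mass on an ample line bundle is a limit of singularities defined by one divisorial valuation. Both results fail on curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be an irreducible smooth complex projective variety of dimension $n$. Let $L$ be a big line bundle on $X$, with a smooth metric $h$ of curvature $\theta$. An admissible flag on a birational model of $X$ defines a valuation $\nu=(\nu_1,\dots,\nu_n)$ and an Okounkov body $\Delta_\nu\subseteq\mathbb{R}^n$ \cite{LM09,KK12}. Witt Nystr\"om \cite{WN14} attached to each $u\in C^0(X)$ a convex function $c_\nu[u]$ on the interior of $\Delta_\nu$, its \emph{Chebyshev transform}. Xia \cite{Xia} extended both constructions to the spaces $\HH(X,L^k\otimes\mathcal{I}(k\varphi))$, where $\varphi$ is any $\theta$-psh function of positive volume. His \emph{partial Okounkov bodies}, taken for all $\nu$, determine the multiplier ideals of $\varphi$.

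In toric geometry, the Chebyshev transform is the Legendre transform. It turns Darvas' distances $d_p$ between invariant K\"ahler potentials into $L^p$-distances between convex functions. On a general variety, what is known to survive is an identity of integrals: $\int(c_\nu[u]-c_\nu[w])$ is a difference of Monge--Amp\`ere energies, see \cite{WN14} and \cite[Theorem~C]{Xia}. It was hoped that Chebyshev transforms are affine along Mabuchi geodesics, see \cite{Reb}. This holds on certain special families of metrics \cite{RWN}, but Jin--Rubinstein \cite{JR} disproved it in general.

So a fixed flag loses part of the geometry. We ask how much is recovered when the flag varies. Do Okounkov bodies measure the distance between two metrics? Which singularities can be reached from a single valuation?

\subsection{Main results}
Let $W_k=\HH(X,L^k)$ or, more generally, $W_k=\HH(X,L^k\otimes\mathcal{I}(k\varphi))$ with $\lim k^{-n}\dim W_k>0$. Write $\Delta_\nu$ and $c_\nu$ for the corresponding (partial) Okounkov body and Chebyshev transform.

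Given $u,w\in C^0(X)$, choose a basis $(e_j)$ of $W_k$ that is orthogonal for both $L^2$-norms
\[
H_{ku}(s)=\int_X|s|^2_{h^k}\mathrm{e}^{-ku}\dd V,\qquad H_{kw}(s)=\int_X|s|^2_{h^k}\mathrm{e}^{-kw}\dd V,
\]
and put $\lambda_j=k^{-1}\log\bigl(H_{ku}(e_j)/H_{kw}(e_j)\bigr)$. The measures $k^{-n}\sum_j\delta_{\lambda_j}$ converge to the \emph{relative spectral measure} $\sigma(u,w)$. See \cite{Ber18,CM15}, and Corollary~\ref{cor:sigma} for the present generality. This is the Archimedean counterpart of a Duistermaat--Heckman measure.

\begin{maintheorem}\label{thm:A}
Assume that $n\geq2$. For all $u,w\in C^0(X)$ and $\tau\in\mathbb{R}$,
\begin{equation}\label{eq:A}
\sup_\nu\int_{\Delta_\nu}\bigl(c_\nu[u]-c_\nu[w]-\tau\bigr)_+\dd x=\int_{\mathbb{R}}(\lambda-\tau)_+\dd\sigma(u,w).
\end{equation}
Hence $\sigma(u,w)$ is the least upper bound, in the convex order, of the measures $(c_\nu[u]-c_\nu[w])_*\mathrm{d}x$.
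\end{maintheorem}

The energy formulas of Witt Nystr\"om and Xia identify the barycenter of $\sigma(u,w)$. Theorem~\ref{thm:A} identifies the measure itself. Chen--Maclean \cite{CM15} also reach $\sigma(u,w)$ through Okounkov bodies, but by means of a family of auxiliary norms. Here only the transforms of $u$ and $w$ appear.

Now let $L$ be ample and $\theta$ be K\"ahler. We normalize the distances $d_p$ of \cite{Dar15} by $d_p(u,u+1)^p=(L^n)$.

\begin{corollary}\label{cor:iso}
Assume that $n\geq 2$. The maps $u\mapsto c_\nu[u]-c_\nu[0]\in L^1(\Delta_\nu)$ extend continuously to the finite energy space $\mathcal{E}^1(X,\theta)$, and for all $u,w$ in this space,
\begin{equation}\label{eq:iso}
d_1(u,w)=n!\,\sup_\nu\bigl\|c_\nu[u]-c_\nu[w]\bigr\|_{L^1(\Delta_\nu)}.
\end{equation}
For each $d_1$-geodesic segment and each $\epsilon>0$, there is one $\nu$ that computes all distances along the segment up to $\epsilon$.
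\end{corollary}

The last assertion is a form of the linearity conjecture that does hold on every $X$ of dimension at least $2$. Theorem~\ref{thm:A} also expresses each $d_p$ in terms of Chebyshev transforms, see \eqref{eq:dp}.

The second main result concerns singularities. For a prime divisor $E$ over $X$ and $t>0$, put
\[
\varphi_{E,t}=\sup\{\psi\in\PSH(X,\theta):\psi\leq0,\ \nu(\psi,E)\geq t\},
\]
where $\nu(\psi,E)$ is the generic Lelong number. These are the singularities obtained by cutting an Okounkov body with a half-space $\{x_1\geq t\}$.

\begin{maintheorem}\label{thm:B}
Assume that $n\geq2$, $L$ is ample and $\theta$ is K\"ahler. Fix a point $o\in X$. Let $\varphi\in\PSH(X,\theta)$ be a model potential of positive mass. Then there are exceptional divisors $E_j$ of weighted blow-ups of $o$ and numbers $t_j>0$ such that
\[
\varphi_{E_j,t_j}\to\varphi\ \text{ in }L^1,\qquad \theta^n_{\varphi_{E_j,t_j}}\to\theta_\varphi^n\ \text{ in total variation}.
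\]
\end{maintheorem}

The potential $\varphi$ may have poles along subvarieties far from $o$, and it need not be $\mathcal{I}$-model. For the latter reason the convergence cannot hold for the $d_S$-pseudometric, since the $\mathcal{I}$-envelope is $d_S$-continuous \cite[Section~4]{Xia}. The closest earlier results that we know are those of Nivoche \cite{Niv04} and Poletsky \cite{Pol03}. They approximate psh functions on hyperconvex domains by Green functions with \emph{many} poles.

Both theorems rest on the following statement, which trades many poles for one. For $E$ centered at $o$, write
\[
\vol(E)=\lim_{a\to\infty}n!\,a^{-n}\dim\mathcal{O}_{X,o}/\{\ord_E\geq a\},\qquad F_k(E,t)=\{s\in\HH(X,L^k):\ord_Es\geq kt\}.
\]
Thus $F_k(E,t)$ has codimension at most $t^n\vol(E)k^n/n!+o(k^n)$.

\begin{maintheorem}\label{thm:C}
Assume that $n\geq2$. Let $\Sigma\subseteq X$ be a non-empty finite set and $o\in X\setminus\Sigma$. Fix local coordinates and a frame of $L$ at each point of $\Sigma$. For all $c,\eta,M>0$, there are an exceptional divisor $E$ of a weighted blow-up of $o$ and $t>0$ such that
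\begin{enumerate}
\item $t^n\vol(E)\leq(1+\eta)\,|\Sigma|\,c^n$;
\item for $k\geq1$ and $s\in F_k(E,t)$, all Taylor coefficients of $s$ of order at most $ck$ at the points of $\Sigma$ are bounded by $\mathrm{e}^{-Mk}\sup_X|s|_{h^k}$.
\end{enumerate}
\end{maintheorem}

The number of Taylor coefficients in (2) is asymptotic to $|\Sigma|c^nk^n/n!$. So one valuation imitates any union of equal fat points, to any exponential precision, using almost the same number of linear conditions.

\subsection{Strategy of the proofs}
\textbf{The proof of Theorem~\ref{thm:C}.} We take a projective curve $Z$ through $o$ and $\Sigma$, and push it off itself by $\epsilon g$, where $g$ is a rational function on $Z$ with poles of high order at $\Sigma$. As $\epsilon\to0$, the new curve breaks into $Z$ and a multiple disc at each point of $\Sigma$. This imitates the smoothing of combs in \cite{GHS03}. Our valuation measures contact with the new curve at $o$. By the maximum principle, the vanishing at $o$ is shared equally among the discs. Valuations defined by contact with an arc were used as substitutes for many points in \cite{DHKRS17}, for questions of dimension. Here we need to control norms.

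\textbf{The proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.} The inequality $\leq$ in \eqref{eq:A} is elementary. It is an asymptotic form of the easy half of Kostant's convexity theorem \cite{Kos73}. For the converse, we must approximate the span of the $e_j$ with $\lambda_j>\tau$ by a space $F_k(E,t)$. We first describe this span by vanishing conditions at many points, using special analytic polyhedra in the spirit of \cite{Bis61,Niv04}. Theorem~\ref{thm:C} then replaces the points by one valuation. Theorem~\ref{thm:B} follows in the same way.

\subsection{Structure of the paper}
Section~\ref{sec:pre} contains the background and the easy half of Theorem~\ref{thm:A}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:collapse}. The polyhedra are constructed in Section~\ref{sec:poly}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}. Section~\ref{sec:curves} treats curves and states what remains open.

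\subsection{Conventions}
We use $\mathrm{dd^c}=\frac{\mathrm{i}}{2\pi}\partial\overline\partial$, write $\theta_\varphi=\theta+\mathrm{dd^c}\varphi$, and take Monge--Amp\`ere measures in the non-pluripolar sense. Birational models are smooth and projective. For $s\in\HH(X,L^k)$, we set $\|s\|_{ku}=\sup_X|s|_{h^k}\mathrm{e}^{-ku/2}$ and $\|s\|=\sup_X|s|_{h^k}$. Chebyshev transforms are defined with squared norms as in \cite{WN14}, so they are twice those of \cite{Xia}.

\section{Preliminaries}\label{sec:pre}

\subsection{Relative spectra}
Fix a smooth volume form $\mathrm{d}V$. For continuous $u$, the quantities $H_{ku}(s)$ and $\|s\|^2_{ku}$ agree up to a factor $\mathrm{e}^{o(k)}$, uniformly in $s$. This is the Bernstein--Markov property \cite{BB10}.

A subquotient $V$ of $\HH(X,L^k)$ inherits all these norms. Define the numbers $\lambda_j$ for $V$ as in the introduction, and put $\delta_k(u,w;V)=\sum_j\lambda_j$. For subspaces $V,V'$, put
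\[
\dist(V,V')=\dim V+\dim V'-2\dim(V\cap V').
\]
This is a metric. It does not increase when both spaces are intersected with a third one.

\begin{lemma}\label{lma:lin}
Let $u,v,w\in C^0(X)$.
\begin{enumerate}
\item We have $\delta_k(u,w;V)=\delta_k(u,v;V)+\delta_k(v,w;V)$. If $F\subseteq V$, then $\delta_k(u,w;V)=\delta_k(u,w;F)+\delta_k(u,w;V/F)$.
\item We have $|\delta_k(u,w;V)|\leq\sup|u-w|\dim V$. If $\|\cdot\|_{ku}\leq\mathrm{e}^{ak}\|\cdot\|_{kw}$ on $V$, then $\delta_k(u,w;V)\leq2a\dim V+o(k^n)$.
\item For subspaces, $|\delta_k(u,w;V)-\delta_k(u,w;V')|\leq\sup|u-w|\dist(V,V')$.
\item For a subspace $V$, $\sum_j(\lambda_j)_+=\delta_k(\min\{u,w\},w;V)+O(k^{n-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $k\delta_k$ is the logarithm of a ratio of Gram determinants, which gives (1) and (2). For (3), apply them to $V\cap V'\subseteq V$ and to $V\cap V'\subseteq V'$.

For (4), let $H$ be the Hermitian form that is diagonal in $(e_j)$ with $H(e_j)=\max\{H_{ku}(e_j),H_{kw}(e_j)\}$. Both $H$ and $H_{k\min\{u,w\}}$ lie between $\frac12(H_{ku}+H_{kw})$ and $H_{ku}+H_{kw}$. So their Gram determinants differ by a factor at most $2^{\dim V}$.
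\end{proof}

\subsection{Envelopes and model potentials}
In this subsection $\theta$ is K\"ahler. For $u\in C^0(X)$, let $P(u)$ be the largest $\theta$-psh function below $u$. A potential $\varphi$ of positive mass is \emph{model} if it is the regularized supremum of all $\theta$-psh $\psi\leq0$ with $\psi\leq\varphi+O(1)$. It is \emph{$\mathcal{I}$-model} if it is the supremum of all $\theta$-psh $\psi\leq0$ with $\nu(\psi,E)\geq\nu(\varphi,E)$ for all $E$. An $\mathcal{I}$-model potential of positive mass is model. We use the following known facts.

\begin{enumerate}
\item[(P1)] The function $P(u)$ is continuous, $\theta^n_{P(u)}$ is carried by $\{P(u)=u\}$, and $\|\cdot\|_{kP(u)}=\|\cdot\|_{ku}$ \cite{BB10,GZ17}.
\item[(P2)] If $\psi\leq0$ is $\theta$-psh, then $\mathbf{1}_{\{\psi=0\}}\theta_\psi^n=\mathbf{1}_{\{\psi=0\}}\theta^n$. If $\varphi$ is model, then $\theta_\varphi^n=\mathbf{1}_{\{\varphi=0\}}\theta^n$ \cite{DNT21}.
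\item[(P3)] If $\psi\leq\varphi$ are $\theta$-psh, then $\int\theta_\psi^n\leq\int\theta_\varphi^n$ \cite{WN19}. If the two masses are equal and positive, and $\psi=\varphi$ almost everywhere for $\theta_\psi^n$, then $\psi=\varphi$. This is the domination principle of \cite{DDNL18}.
\item[(P4)] If $\varphi$ is $\mathcal{I}$-model, then $\int\theta_\varphi^n=\lim n!\,k^{-n}h^0(X,L^k\otimes\mathcal{I}(k\varphi))$ \cite{DX24}.
\end{enumerate}

\subsection{Chebyshev transforms}
Let $L$ be big, and fix coordinates $z$ adapted to the flag. Suppose first that $W_k=\HH(X,L^k)$. For $a\in\nu(W_k\setminus0)$, set
\[
c_k[u](a)=k^{-1}\log\inf\{\|s\|^2_{ku}:s\in W_k,\ s=z^a+\text{terms of larger valuation}\}.
\]
By \cite{WN14}, $c_k[u](a_k)\to c_\nu[u](a)$ whenever $a_k/k$ tends to an interior point $a$ of $\Delta_\nu$.

For $W_k(\varphi)=\HH(X,L^k\otimes\mathcal{I}(k\varphi))$, the construction of \cite[Sections~5.1 and~6]{Xia} has three stages.
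\begin{enumerate}
\item[(i)] Suppose that $\theta_\varphi$ is a K\"ahler current with analytic singularities. The sections with $|s|^2_{h^k}\mathrm{e}^{-k\varphi}$ bounded form a graded linear series $W^0_k\subseteq W_k(\varphi)$ of codimension $o(k^n)$. It is the complete linear series of a big $\mathbb{Q}$-divisor on a birational model. One applies the definition above to $W^0$.
\item[(ii)] If $\theta_\varphi$ is a K\"ahler current, one takes a quasi-equisingular approximation $\varphi^j\geq\varphi$.
\item[(iii)] In general, one uses potentials $\varphi^j$ of K\"ahler currents with $W_k(\varphi^j)\subseteq W_k(\varphi)$.
\end{enumerate}
In (ii) and (iii), the volumes and the bodies of $\varphi^j$ converge to those of $\varphi$, and $c_\nu[u]$ is the pointwise limit of the transforms for $\varphi^j$. Our results hold for any of the choices allowed there. For a flag on a model $\mu\colon Y\to X$, the construction is applied to $\mu^*\varphi$. In that case $W_k(\mu^*\varphi)\subseteq W_k(\varphi)$ has codimension $o(k^n)$, by the birational invariance of the volume \cite[Section~5.2]{Xia}.

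At every stage, $c_\nu[u]$ is decreasing in $u$ and $c_\nu[u+\tau]=c_\nu[u]-\tau$. In particular, $|c_\nu[u]-c_\nu[w]|\leq\sup|u-w|$.

\begin{proposition}\label{prop:slice}
Let $E$ be the divisor of the flag defining $\nu$. For $t\geq0$,
\[
\int_{\Delta_\nu\cap\{x_1\geq t\}}\bigl(c_\nu[u]-c_\nu[w]\bigr)\dd x=\lim_{k\to\infty}k^{-n}\delta_k\bigl(u,w;W_k\cap F_k(E,t)\bigr).
\]
\end{proposition}
\begin{proof}
Consider first the complete series, or $W^0$. The valuation filters $W_k\cap F_k(E,t)$ with one-dimensional quotients. So Lemma~\ref{lma:lin}(1) gives
\[
\delta_k\bigl(u,w;W_k\cap F_k(E,t)\bigr)=\sum_{a_1\geq kt}\bigl(c_k[u](a)-c_k[w](a)\bigr)+o(k^n).
\]
The summands are uniformly bounded, and the points $a/k$ equidistribute in $\Delta_\nu$ \cite{LM09,KK12}. The formula follows.

It passes through (i), (ii) and (iii). Indeed, the left-hand sides converge by dominated convergence, and the right-hand sides by Lemma~\ref{lma:lin}(3).
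\end{proof}

\begin{corollary}\label{cor:sigma}
The measure $\sigma(u,w)$ exists. For every $\nu$, it has the same mass and barycenter as $(c_\nu[u]-c_\nu[w])_*\mathrm{d}x$. With $v=\min\{u,w\}$,
\begin{equation}\label{eq:easy}
\int_{\Delta_\nu}\bigl(c_\nu[u]-c_\nu[w]\bigr)_+\dd x\leq\lim_{k\to\infty}k^{-n}\delta_k(v,w;W_k)=\int_{\mathbb{R}}\lambda_+\dd\sigma(u,w).
\end{equation}
\end{corollary}
\begin{proof}
Replacing $w$ by $w-\tau$ replaces $\lambda_j$ by $\lambda_j-\tau$. By Lemma~\ref{lma:lin}(4) and Proposition~\ref{prop:slice} with $t=0$, the sums $k^{-n}\sum_j(\lambda_j-\tau)_+$ converge for all $\tau$. The $\lambda_j$ are bounded, so $\sigma(u,w)$ exists and the equality in \eqref{eq:easy} holds. Its mass is $\vol\Delta_\nu$, and its barycenter is given by the same proposition. The inequality follows from $c_\nu[v]\geq\max\{c_\nu[u],c_\nu[w]\}$.
\end{proof}

\begin{lemma}\label{lma:fujita}
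For $\eta>0$, there are a birational model $\mu\colon Y\to X$ and a decomposition $\mu^*L=A+D$, with $A$ an ample $\mathbb{Q}$-line bundle and $D$ an effective $\mathbb{Q}$-divisor, such that $W'_k=s_D^k\cdot\HH(Y,A^k)$ satisfies $\dist(W_k,W_k')\leq\eta k^n$ for all sufficiently large and divisible $k$.
\end{lemma}
\begin{proof}
By (i)--(iii) and the triangle inequality for $\dist$, we may assume that $W$ is the complete series of a big $\mathbb{Q}$-divisor. Then this is Fujita's approximation theorem \cite{Fuj94}.
\end{proof}

\section{From many points to one valuation}\label{sec:collapse}
In this section we prove Theorem~\ref{thm:C}. Put $N=|\Sigma|$. Choose $b>c$ with $b^n\leq(1+\eta)c^n$, and put $\kappa=(b-c)/3$.

A change of coordinates or frames multiplies a bound for the Taylor coefficients of order at most $ck$ by at most $C^k$. To see this, apply Cauchy's estimates to the Taylor polynomial. Since $M$ is arbitrary, we may use any coordinates and frames that do not depend on $M$.

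\subsection{Expansion along a curve}
Take an ample line bundle $H$ whose product with the ideal of $\Sigma\cup\{o\}$ is globally generated. Let $f_1,\dots,f_n$ be general sections of this product. Taking $H$ sufficiently ample, let $f_0\in\HH(X,H)$ be non-zero on $\Sigma\cup\{o\}$. The functions $x_i=f_i/f_0$ are local coordinates centered at each point of $\Sigma\cup\{o\}$. The curve
\[
Z=\{f_1=\dots=f_{n-1}=0\}
\]
contains these points. It is smooth by Bertini's theorem, and connected because $H$ is ample.

Fix a rational section $\ell$ of $L$ that is regular and non-zero on $\Sigma\cup\{o\}$. Let $D$ be the union of $\{f_0=0\}$, the zeros and poles of $\ell$, and the ramification divisor of $x=(x_1,\dots,x_n)$. Then $B=D\cap Z$ is a finite set disjoint from $\Sigma\cup\{o\}$. Give $Z$ a metric $d$ of diameter at most $1$.

\begin{lemma}\label{lma:inverse}
There is an integer $A\geq1$ with the following property. For $\xi\in Z\setminus B$, put $r(\xi)=A^{-1}d(\xi,B)^A$. Then the local inverse of $x$ at $\xi$ is defined on the closed polydisc of radius $r(\xi)$ around $x(\xi)$, its image avoids $D$, and $|\ell|_h\geq r(\xi)$ on this image.
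\end{lemma}
\begin{proof}
By the {\L}ojasiewicz inequality, the distance from $\xi$ to $D$ is at least a constant times a power of $d(\xi,B)$. On the ball around $\xi$ of half that radius, the first two derivatives of $x$, the inverse of $\mathrm{d}x$ and $|\ell|_h^{-1}$ are bounded by a constant times a negative power of $d(\xi,B)$. The inverse function theorem with bounds gives the claim.
\end{proof}

Let $s\in\HH(X,L^k)$ with $\|s\|\leq1$, and write $x'=(x_1,\dots,x_{n-2})$. Near $Z\setminus B$ we expand
\[
s/\ell^k=\sum_{\alpha\in\mathbb{N}^{n-2},\,l\in\mathbb{N}}s_{\alpha,l}\;x'^\alpha x_{n-1}^l ,
\]
where the $s_{\alpha,l}$ are locally functions of $x_n$. They are derivatives of $s/\ell^k$ restricted to $Z$, hence single-valued holomorphic functions on $Z\setminus B$. Lemma~\ref{lma:inverse} and Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|s_{\alpha,l}|\leq r^{-k-|\alpha|-l}.
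\end{equation}

\subsection{The valuation}
Put $A_1=A(1+b)|B|/N$. Fix an integer $K\geq A_1/\kappa$ so large that, by Riemann--Roch, there is a rational function $g$ on $Z$ with the following properties:
\begin{itemize}
\item $g$ has a pole of order exactly $K$ at each $p\in\Sigma$, and no other pole;
\item $g$ vanishes at $o$, and vanishes to order at least $A$ at each point of $B$.
\end{itemize}
At each $p\in\Sigma$, choose a coordinate $\zeta$ on $Z$ with $g=\zeta^{-K}$. It is a function of $x_n$, so $(x',x_{n-1},\zeta)$ are coordinates on $X$ at $p$. Fix $r_0\in(0,1)$ such that the discs $D_p=\{|\zeta|\leq r_0\}\subseteq Z$ are disjoint, avoid $B\cup\{o\}$, and satisfy $r\geq r_0$.

Let $\epsilon>0$ be small. From now on, $C$ and the constants in $O(k)$ may depend on all previous choices, but not on $\epsilon$, $k$, $s$ or the indices of the coefficients.

Near $o$, regard $g$ as a function of $x_n$ and put $y=x_{n-1}-\epsilon g$. Consider the monomial valuation in the coordinates $(x',y,x_n)$ with weights
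\[
(NK,\dots,NK,\ NK^2,\ 1).
\]
It does not change if $g$ is replaced by its Taylor polynomial of degree $NK^2$. So it is $\ord_E$, where $E$ is the exceptional divisor of a weighted blow-up of $o$ in algebraic coordinates. We take $t=NKb$. Then
\[
t^n\vol(E)=\frac{(NKb)^n}{(NK)^{n-2}\cdot NK^2}=Nb^n ,
\]
which is assertion (1) of Theorem~\ref{thm:C}.

\subsection{The estimate}
\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $s\in F_k(E,t)$ with $\|s\|\leq1$.

\textbf{Step 1}. We expand $s$ along the perturbed curve. Let $Z_\epsilon$ be the complement in $Z$ of the $N$ discs $\{|\zeta|^K<2\epsilon/r_0\}$. The function $|g|/r$ is bounded outside the $D_p$. So for small $\epsilon$, we have $|\epsilon g|\leq r/2$ on $Z_\epsilon\setminus B$. By \eqref{eq:cauchy}, the series
\[
S_{\alpha,j}=\sum_{l\geq j}\binom{l}{j}s_{\alpha,l}\,(\epsilon g)^{l-j}
\]
converges on $Z_\epsilon\setminus B$, and
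\begin{equation}\label{eq:Sbound}
|S_{\alpha,j}|\leq2^{j+1}r^{-k-|\alpha|-j}.
\end{equation}
Near $o$ we have $s/\ell^k=\sum S_{\alpha,j}x'^\alpha y^j$. Since $\ord_Es\geq kt$, it follows that
\begin{equation}\label{eq:Sorder}
\ord_oS_{\alpha,j}\geq NKm,\qquad\text{where } m=bk-|\alpha|-Kj .
\end{equation}

\textbf{Step 2}. We claim that if $m\geq0$, then
\begin{equation}\label{eq:Ssmall}
|S_{\alpha,j}|\leq C^k\epsilon^{\,m-\kappa k}\quad\text{on each circle }\partial D_p .
\end{equation}
For $q\in B\cup\{o\}$, the divisor $q-N^{-1}\sum_{p\in\Sigma}p$ has degree $0$. So there is a harmonic function $\Lambda_q$ on $Z\setminus(\Sigma\cup\{q\})$ with $\Lambda_q=\log d(\cdot,q)+O(1)$ near $q$ and $\Lambda_q=-N^{-1}\log|\zeta|+O(1)$ on each $D_p$. Consider
\[
\Psi=\log|S_{\alpha,j}|-NKm\,\Lambda_o+A(1+b)k\sum_{q\in B}\Lambda_q .
\]
It is bounded above near $o$ by \eqref{eq:Sorder}. It is bounded above near $B$ by \eqref{eq:Sbound}, as $|\alpha|+j\leq bk$. Hence it is subharmonic in the interior of $Z_\epsilon$. On $D_p\cap Z_\epsilon$,
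\[
\Psi=\log|S_{\alpha,j}|+(Km-A_1k)\log|\zeta|+O(k).
\]
On $\partial Z_\epsilon$ we have $K\log|\zeta|=\log\epsilon+O(1)$, and $|S_{\alpha,j}|\leq C^k$ by \eqref{eq:Sbound}. Since $A_1/K\leq\kappa$, this gives $\Psi\leq(m-\kappa k)\log\epsilon+O(k)$ there. By the maximum principle, the same bound holds on $\partial D_p$. This is \eqref{eq:Ssmall}.

\textbf{Step 3}. We recover the Taylor coefficients at $p\in\Sigma$. Write $s_{\alpha,l}=\sum_ia_{\alpha,l,i}\zeta^i$ on $D_p$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:abound}
|a_{\alpha,l,i}|\leq r_0^{-k-|\alpha|-l-i}.
\end{equation}
Fix $(\alpha,l,i)$ with $|\alpha|+l+i\leq ck$. Put
\[
e=\min\{l,\lfloor i/K\rfloor\},\qquad l_0=l-e,\qquad i_0=i-Ke,\qquad J=e+\lfloor\kappa k/K\rfloor .
\]
The pairs $(l',i')\in\mathbb{N}^2$ with $i'-Kl'=i-Kl$ are exactly $(l_0+e',i_0+Ke')$ for $e'\in\mathbb{N}$. We collect their coefficients in the series
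\[
Q(z)=\sum_{e'\geq0}a_{\alpha,\,l_0+e',\,i_0+Ke'}\;\epsilon^{e'}z^{e'} .
\]
Since $g=\zeta^{-K}$, the coefficient of $\zeta^{\,i-Kl+Kj}$ in the Laurent expansion of $S_{\alpha,j}$ is
\[
\sum_{e'\geq0}\binom{l_0+e'}{j}a_{\alpha,\,l_0+e',\,i_0+Ke'}\;\epsilon^{\,l_0+e'-j}=\frac{\epsilon^{\,l_0-j}}{j!}\,(z^{l_0}Q)^{(j)}(1).
\]
Observe that
\[
|\alpha|+KJ+l_0\leq|\alpha|+i+l+\kappa k-e\leq(c+\kappa)k-e .
\]
So \eqref{eq:Ssmall} applies for $0\leq j\leq J$, and Cauchy's formula on $\partial D_p$ gives
\[
\frac1{j!}\bigl|(z^{l_0}Q)^{(j)}(1)\bigr|\leq C^k\epsilon^{\,(b-\kappa)k-|\alpha|-KJ-l_0}\leq C^k\epsilon^{\,e+\kappa k}.
\]
The Taylor coefficients of $z^{-l_0}$ at $1$ of order at most $J$ are bounded by $2^{l_0+J}\leq C^k$. Hence those of $Q$ are also bounded by $C^k\epsilon^{\,e+\kappa k}$.

Let $Q_J$ be the sum of the terms of $Q$ with $e'\leq J$. If $\epsilon\leq r_0^{K+1}/4$, then \eqref{eq:abound} gives $|Q-Q_J|\leq C^k\epsilon^{J+1}$ on $\{|z|\leq2\}$. As $J+1\geq e+\kappa k/K$, all Taylor coefficients of the polynomial $Q_J$ at $1$ are bounded by $C^k\epsilon^{\,e+\kappa k/K}$. Its degree is $O(k)$, so the same holds for its coefficients at $0$, with a larger $C$. The coefficient of $z^e$ is $a_{\alpha,l,i}\,\epsilon^e$. Therefore
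\[
|a_{\alpha,l,i}|\leq\bigl(C\epsilon^{\kappa/K}\bigr)^k .
\]
It remains to choose $\epsilon$ with $C\epsilon^{\kappa/K}\leq\mathrm{e}^{-M}$.
\end{proof}

\section{Special polyhedra}\label{sec:poly}
In this section $L$ is ample, $\theta$ is K\"ahler and $o\in X$ is fixed.

\begin{definition}
A \emph{polyhedral map} of level $m$ is a map $\pi=[f_0:\dots:f_n]\colon X\to\mathbb{P}^n$, given by sections $f_i\in\HH(X,L^m)$ without common zeros, that is unramified over the closed unit polydisc of the chart $\{f_0\neq0\}$. We write
\[
\rho_\pi=m^{-1}\log\max_i|f_i|^2_{h^m},\qquad\Sigma_\pi=\{f_1=\dots=f_n=0\}.
\]
For $p\in\Sigma_\pi$, let $U_p$ be the component through $p$ of the preimage of the polydisc.
\end{definition}

The map $\pi$ is finite, so $|\Sigma_\pi|=m^n(L^n)$. The functions $f_i/f_0$ identify each $U_p$ with the polydisc.

\subsection{Existence}
\begin{proposition}\label{prop:poly}
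Let $\rho$ be a continuous $\theta$-psh function. There is a sequence of polyhedral maps $\pi$, with $o\notin\Sigma_\pi$, along which $\rho_\pi\to\rho$ uniformly, $\max_p\operatorname{diam}U_p\to0$, and $m^{-n}\sum_{p\in\Sigma_\pi}\delta_p\to\theta_\rho^n$ weakly.
\end{proposition}
\begin{proof}
\textbf{Step 1}. We approximate $\rho$ using $n+1$ sections. By Richberg's theorem and Bergman approximation \cite{Dem12}, $\rho$ is a uniform limit of functions $l^{-1}\log|s|^2$. Here $s=(s_0,\dots,s_R)$ are sections of $L^l$ without common zeros, and $|s|^2=\sum|s_a|^2_{h^l}$. Fix such an $s$. For large $d$, let $g_0,\dots,g_n$ be independent random sections of the form
\[
\sum_{|\beta|=d}\gamma_\beta\,(d!/\beta!)^{1/2}s^\beta ,
\]
with independent standard complex Gaussians $\gamma_\beta$.

With probability tending to $1$, all coefficient vectors have norm at most $d^{R+1}$. In this case $G=\max_i|g_i|/|s|^d$ is at most $d^{R+1}$ and is $Cd^{R+2}$-Lipschitz. At a given point, each $|g_i|/|s|^d$ is the modulus of a standard Gaussian. So $G\leq2d^{-b}$ there with probability $O(d^{-2b(n+1)})$. A net of mesh $C^{-1}d^{-b-R-2}$ has $O(d^{2n(b+R+2)})$ points. Taking $b=n(R+2)+1$, we find that $d^{-b}\leq G\leq d^{R+1}$ on $X$ with positive probability.

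Thus $\rho$ is a uniform limit of functions of the form $l^{-1}\log\max_{0\leq i\leq n}|g_i|^2_{h^l}$, with new values of $l$. The Monge--Amp\`ere operator is continuous under uniform limits, so we may assume that $\rho$ has this form. Then $\pi_0=[g_0:\dots:g_n]$ is finite, and $l^n\theta_\rho^n$ is the pull-back of the Haar measure of the unit torus $\mathbb{T}^n$.

\textbf{Step 2}. We avoid the ramification. The ramification divisor of $[g_0^d:\dots:g_n^d]$ has class $K_X+(n+1)ldL$. So the branch locus in $\mathbb{C}^n$ lies in the zero set of a polynomial $T\neq0$ of degree $\delta=O(d^n)$. Let $a\in\mathbb{T}^n$ be a point where $|T|$ attains its maximum on the unit polydisc. On the polydisc of radius $1+1/\delta$ we have $|T|\leq\mathrm{e}\,|T(a)|$. By the Schwarz lemma, $T$ has no zero in the polydisc of radius $1/(4\delta)$ around $a$. Hence for large $d$,
\[
f_0=d^{-n-1}g_0^d,\qquad f_i=g_i^d-a_ig_0^d\quad(1\leq i\leq n)
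\]
define a polyhedral map $\pi$ of level $m=ld$.

We check the three properties as $d\to\infty$. The ratio of $\max|f_i|$ to $\max|g_i|^d$ lies between $d^{-n-1}/2$ and $2$, so $\rho_\pi\to\rho$. Next, the sets $\pi_0(U_p)$ have diameter tending to $0$. So any Hausdorff limit of sets $U_p$ is a connected subset of a fiber of $\pi_0$, hence a point. Finally, $\Sigma_\pi$ is the preimage under $\pi_0$ of a coset of the $d$-torsion of $\mathbb{T}^n$, over which $\pi_0$ is unramified. These cosets equidistribute, and the trace under $\pi_0$ of a continuous function is continuous. This gives the weak convergence.

If $o\in\Sigma_\pi$, we add a very small multiple of $f_0$ to $f_1$.
\end{proof}

\subsection{Sampling by jets}
Fix a polyhedral map $\pi$ of level $m$. For $k$ divisible by $m$ and $s\in\HH(X,L^k)$, let $s_p$ be the function $s/f_0^{k/m}$ on $U_p$, viewed on the polydisc.

Fix $k_0$ and sections $\sigma_a\in\HH(X,L^{mk_0})$ such that the $\sigma_a/f_0^{k_0}$ form a basis of $\mathbb{C}(X)$ over $\mathbb{C}(\mathbb{P}^n)$. Let $J_p(s)$ be the largest modulus of a Taylor coefficient of $s_p$ at $0$ of order at most $k/m+k_0$. On $U_p$ we have $\max|f_i|=|f_0|$, so Cauchy's estimates give
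\begin{equation}\label{eq:Jupper}
J_p(s)\leq\sup_{U_p}|s|_{h^k}\mathrm{e}^{-k\rho_\pi/2}.
\end{equation}

\begin{lemma}\label{lma:sampling}
Uniformly in $s$, we have $\|s\|_{k\rho_\pi}\leq\mathrm{e}^{o(k)}\max_{p\in\Sigma_\pi}J_p(s)$.
\end{lemma}
\begin{proof}
The trace $T_a$ of $s\sigma_a$ is a section of $\mathcal{O}_{\mathbb{P}^n}(k/m+k_0)$. On the polydisc, it is the polynomial $\sum_ps_p\cdot(\sigma_a)_p$. Each $(\sigma_a)_p$ is holomorphic near the closed polydisc, so it has absolutely summable Taylor coefficients. Hence the coefficients of $T_a$ are at most $C\max_pJ_p(s)$.

Expand $s$ in the basis dual to $(\sigma_a)$ for the trace form, and clear denominators. This gives fixed sections $\omega\neq0$ and $\sigma_a^*$ of powers of $L^m$ with $\omega s=\sum_a\sigma_a^*\,\pi^*T_a$. So the sup-norm of $\omega s$ for the weight $\rho_\pi$ is at most $Ck^n\max_pJ_p(s)$.

It remains to divide by $\omega$. Let $\epsilon>0$. By Weierstrass preparation, $X$ is covered by finitely many coordinate polydiscs on whose distinguished boundaries $\omega$ has no zero. We take them so small that the local weights of $h\mathrm{e}^{-\rho_\pi}$ oscillate by at most $\epsilon$ on each. By the maximum principle, the norm of $s$ is at most $C_\epsilon\mathrm{e}^{\epsilon k}$ times the norm of $\omega s$.
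\end{proof}

\begin{lemma}\label{lma:apply}
Assume that $n\geq2$ and $o\notin\Sigma_\pi$. Let $\Sigma'\subseteq\Sigma_\pi$, $\epsilon>0$ and $f\in C^0(X)$. There are an exceptional divisor $E$ of a weighted blow-up of $o$ and $t>0$ such that $t^n\vol(E)\leq m^{-n}|\Sigma'|+\epsilon$ and
\[
J_p(s)\leq\mathrm{e}^{-k}\|s\|_{kf}\qquad\text{for }p\in\Sigma',\ s\in F_k(E,t)\text{ and all large multiples $k$ of $m$}.
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:C} with $c$ slightly larger than $1/m$, with $\eta$ small, and with $M=1+\sup|f|$. If $\Sigma'$ is empty, take any $E$ and a small $t$.
\end{proof}

\section{The isometry theorem}\label{sec:A}
Assume that $n\geq2$. Fix $u,w\in C^0(X)$ and put $v=\min\{u,w\}$.

\subsection{The ample case}
\begin{proposition}\label{prop:ample}
Let $L$ be ample, $\theta$ be K\"ahler and $\eta>0$. There are $E$ and $t$ such that for all sufficiently large and divisible $k$,
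\[
\delta_k\bigl(u,w;F_k(E,t)\bigr)\geq\delta_k\bigl(v,w;\HH(X,L^k)\bigr)-\eta k^n .
\]
\end{proposition}
\begin{proof}
Let $\rho=P(v)$ and $0<\epsilon<1/2$. By (P1), $\theta_\rho^n$ gives no mass to the closed set $\{v-\rho\geq\epsilon\}$. So Proposition~\ref{prop:poly} provides a polyhedral map $\pi$ such that
\begin{itemize}
\item $|\rho_\pi-\rho|\leq\epsilon$, and $u,w,\rho$ oscillate by at most $\epsilon$ on each $U_p$;
\item the set $\Sigma_0=\{p\in\Sigma_\pi:v(p)>\rho(p)+\epsilon\}$ has at most $\epsilon m^n$ points.
\end{itemize}
Let $\Sigma_u=\{p\in\Sigma_\pi:u(p)\leq\rho(p)+\epsilon\}$ and $\Sigma_w=\Sigma_\pi\setminus(\Sigma_0\cup\Sigma_u)$. Then $w\leq\rho+\epsilon$ on $\Sigma_w$.

Let $k$ be a large multiple of $m$, and put $V=\HH(X,L^k)$. By (P1), Lemma~\ref{lma:sampling} and \eqref{eq:Jupper}, every $s\in V$ satisfies
\begin{gather}
\|s\|_{kv}\leq\mathrm{e}^{\epsilon k}\max_{p\in\Sigma_\pi}J_p(s),\label{eq:s1}\\
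J_p(s)\leq\mathrm{e}^{2\epsilon k}\|s\|_{ku}\quad(p\in\Sigma_u),\qquad J_p(s)\leq\mathrm{e}^{2\epsilon k}\|s\|_{kw}\quad(p\in\Sigma_w).\label{eq:s2}
\end{gather}
Apply Lemma~\ref{lma:apply} to $\Sigma'=\Sigma_w\cup\Sigma_0$ and $f=\max\{u,w\}$, and put $F=F_k(E,t)$. Then
\begin{equation}\label{eq:s3}
J_p(s)\leq\mathrm{e}^{-k}\min\{\|s\|_{ku},\|s\|_{kw}\}\qquad(s\in F,\ p\in\Sigma_w\cup\Sigma_0).
\end{equation}
Below, the constants in $O(\epsilon k^n)$ depend only on $(L^n)$ and $\sup|u-w|$.

\textbf{Step 1}. We estimate the norms on $F$. By \eqref{eq:s1}--\eqref{eq:s3}, we have $\|s\|_{kv}\leq\mathrm{e}^{3\epsilon k}\|s\|_{ku}$ for $s\in F$. Lemma~\ref{lma:lin}(2) gives
\begin{equation}\label{eq:onF}
\delta_k(v,u;F)\leq O(\epsilon k^n).
\end{equation}

\textbf{Step 2}. We estimate the norms on $V/F$. Let
\[
G=\{g\in V:J_p(g)=0\text{ for all }p\in\Sigma_u\cup\Sigma_0\}.
\]
Take $g\in G$ and $s\in F$. By \eqref{eq:s1}--\eqref{eq:s3},
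\[
\|g\|_{kv}\leq\mathrm{e}^{\epsilon k}\max_{p\in\Sigma_w}\bigl(J_p(g+s)+J_p(s)\bigr)\leq\mathrm{e}^{3\epsilon k}\|g+s\|_{kw}+\mathrm{e}^{-k/2}\|s\|_{kw}.
\]
Since $\|s\|_{kw}\leq\|g+s\|_{kw}+\|g\|_{kv}$, we get $\|g\|_{kv}\leq\mathrm{e}^{4\epsilon k}\|g+s\|_{kw}$. So $G$ injects into $V/F$, and on its image the quotient norms satisfy $\|\cdot\|_{kv}\leq\mathrm{e}^{4\epsilon k}\|\cdot\|_{kw}$.

Recall that $|\Sigma_\pi|=m^n(L^n)$. Counting conditions, we find
\[
\dim G\geq\frac{|\Sigma_w|}{m^n}\,\frac{k^n}{n!}-o(k^n),\qquad\dim V/F\leq\Bigl(\frac{|\Sigma_w|}{m^n}+2\epsilon\Bigr)\frac{k^n}{n!}+o(k^n).
\]
So the image of $G$ has codimension $O(\epsilon k^n)$ in $V/F$. By Lemma~\ref{lma:lin}(1) and (2),
\begin{equation}\label{eq:onQ}
\delta_k(v,w;V/F)\leq O(\epsilon k^n).
\end{equation}

\textbf{Step 3}. By Lemma~\ref{lma:lin}(1),
\[
\delta_k(v,w;V)=\delta_k(v,u;F)+\delta_k(u,w;F)+\delta_k(v,w;V/F).
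\]
We conclude from \eqref{eq:onF} and \eqref{eq:onQ} by taking $\epsilon$ small.
\end{proof}

\subsection{General case}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Replacing $w$ by $w-\tau$, we may assume that $\tau=0$. The inequality $\leq$ is \eqref{eq:easy}.

For the converse, fix $\eta>0$ and take $\mu^*L=A+D$ and $W'_k$ as in Lemma~\ref{lma:fujita}. Write $\mu^*h=h_Ah_D$, where $h_A$ is smooth with K\"ahler curvature $\theta_A$, and put $\chi=\log|s_D|^2_{h_D}$. Under the identification $W'_k\cong\HH(Y,A^k)$, the norm $\|\cdot\|_{ku}$ is the sup-norm for the weight $\mu^*u-\chi$.

The $\theta_A$-psh functions below this weight are uniformly bounded above on a fixed open set, hence on $Y$. So for large $C$, they also lie below the continuous weight $\mu^*u-\max\{\chi,-C\}$. The two weights therefore define the same sup-norms. The same holds for $v$ and $w$, with a common $C$.

We can thus apply Proposition~\ref{prop:ample} to a multiple of $A$. After adding $\ord_ED$ to $t$, we obtain $E$ and $t$ with
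\[
\delta_k\bigl(u,w;W'_k\cap F_k(E,t)\bigr)\geq\delta_k(v,w;W'_k)-\eta k^n
\]
for large divisible $k$. By Lemma~\ref{lma:lin}(3), replacing $W'_k$ by $W_k$ changes each side by at most $\eta k^n\sup|u-w|$.

Choose an admissible flag with divisor $E$ on a birational model, and let $\nu$ be its valuation. Proposition~\ref{prop:slice} and \eqref{eq:easy} give
\[
\int_{\Delta_\nu\cap\{x_1\geq t\}}\bigl(c_\nu[u]-c_\nu[w]\bigr)\dd x\geq\int_{\mathbb{R}}\lambda_+\dd\sigma(u,w)-\eta\,(1+2\sup|u-w|).
\]
The left-hand side is at most $\int_{\Delta_\nu}(c_\nu[u]-c_\nu[w])_+\dd x$. This proves \eqref{eq:A}.

For measures of equal mass and barycenter, the convex order is tested by the functions $(\lambda-\tau)_+$. The last assertion of the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Let $\mathrm{E}$ be the Monge--Amp\`ere energy, normalized by $\mathrm{E}(u+1)=\mathrm{E}(u)+(L^n)$. By \cite[Theorem~A]{BB10},
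\begin{equation}\label{eq:BB}
n!\lim_{k\to\infty}k^{-n}\delta_k\bigl(u,w;\HH(X,L^k)\bigr)=\mathrm{E}(P(w))-\mathrm{E}(P(u)).
\end{equation}
Let $u,w$ be continuous and $\theta$-psh. By \cite{Dar15}, $d_1(u,w)=\mathrm{E}(u)+\mathrm{E}(w)-2\mathrm{E}(P(v))$. Since $|\lambda|=2\lambda_+-\lambda$, \eqref{eq:easy} and \eqref{eq:BB} give $d_1(u,w)=n!\int|\lambda|\dd\sigma(u,w)$. Now \eqref{eq:iso} follows from Theorem~\ref{thm:A} and the equality of barycenters.

In particular, the maps $u\mapsto c_\nu[u]-c_\nu[0]$ are Lipschitz, uniformly in $\nu$. Continuous potentials are dense in $\mathcal{E}^1(X,\theta)$, so these maps and \eqref{eq:iso} extend.

Finally, given a geodesic segment, choose $\nu$ that computes the distance between its endpoints up to $\epsilon$. By the triangle inequality and the Lipschitz bound, it does the same for any two points of the segment.
\end{proof}

For K\"ahler potentials and $p>1$, we have $d_p(u,w)^p=n!\int|\lambda|^p\dd\sigma(u,w)$ \cite{Ber18,DLR20}. Denoting the left-hand side of \eqref{eq:A} by $S(u,w;\tau)$, we therefore obtain
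\begin{equation}\label{eq:dp}
d_p(u,w)^p=n!\,p(p-1)\int_0^\infty\bigl(S(u,w;\tau)+S(w,u;\tau)\bigr)\tau^{p-2}\dd\tau .
\end{equation}

\section{Density of valuative singularities}\label{sec:B}
Let $L$ be ample and $\theta$ be K\"ahler. On a model containing $E$, the candidates in the definition of $\varphi_{E,t}$ satisfy $\psi\leq t\log|s_E|^2+C$ with a uniform $C$. So if there is a candidate, then $\varphi_{E,t}$ is itself a candidate, and it is $\mathcal{I}$-model.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K=\{\varphi=0\}$, so that $\theta_\varphi^n=\mathbf{1}_K\theta^n$ by (P2). Take continuous functions $u_j\leq0$ decreasing to $\varphi$, and put $\rho_j=P(u_j)$. These continuous $\theta$-psh functions decrease to $\varphi$ and vanish on $K$. By (P2), $\theta^n_{\rho_j}(K)=\theta^n(K)$.

\textbf{Step 1}. We choose the valuation. Fix a large $j$ and put $\epsilon=1/j$. The open set $\{\rho_j>-\epsilon\}$ contains $K$. By Proposition~\ref{prop:poly}, there is a polyhedral map $\pi$ such that $|\rho_\pi-\rho_j|\leq\epsilon$, the function $\rho_j$ oscillates by at most $\epsilon$ on each $U_p$, and $\Sigma'=\{p\in\Sigma_\pi:\rho_j(p)\leq-\epsilon\}$ satisfies
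\[
m^{-n}|\Sigma'|\leq(L^n)-\theta^n(K)+\epsilon .
\]
Let $E_j$ and $t$ be given by Lemma~\ref{lma:apply} with $f=0$. For $p\notin\Sigma'$ we have $\rho_\pi\geq-3\epsilon$ on $U_p$. So Lemma~\ref{lma:sampling} and \eqref{eq:Jupper} give, for large multiples $k$ of $m$,
\begin{equation}\label{eq:below}
|s|^2_{h^k}\leq\mathrm{e}^{k(\rho_j+5\epsilon)}\|s\|^2\qquad\text{for all }s\in F_k(E_j,t).
\end{equation}
Choose $t_j>t$ with $t_j^n\vol(E_j)\leq(L^n)-\theta^n(K)+3\epsilon$, and put $\varphi_j=\varphi_{E_j,t_j}$.

\textbf{Step 2}. We bound the mass from below. If $s\in F_k(E_j,t_j)$ and $\|s\|=1$, then $k^{-1}\log|s|^2_{h^k}$ is a candidate for $\varphi_j$. Hence $F_k(E_j,t_j)\subseteq\HH(X,L^k\otimes\mathcal{I}(k\varphi_j))$. These spaces are non-zero for large $k$ as soon as $3\epsilon<\theta^n(K)$. By (P4),
\begin{equation}\label{eq:mass}
\int_X\theta^n_{\varphi_j}\geq\theta^n(K)-3\epsilon .
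\end{equation}

\textbf{Step 3}. We claim that $\varphi_j\leq\rho_j+5\epsilon$. Let $x\in X$ with $\varphi_j(x)>-\infty$. By the Ohsawa--Takegoshi theorem \cite{Dem12}, there are constants $k_1,C$ and, for each $k\geq k_1$, a section $s\in\HH(X,L^k)$ with $s(x)\neq0$ and
\[
\int_X|s|^2_{h^k}\mathrm{e}^{-(k-k_1)\varphi_j}\dd V\leq C\,|s(x)|^2_{h^k}\mathrm{e}^{-(k-k_1)\varphi_j(x)}.
\]
Integrability gives $\ord_{E_j}s\geq(k-k_1)t_j-A_X(E_j)$, where $A_X$ is the log discrepancy. So $s\in F_k(E_j,t)$ for large $k$. Since $\varphi_j\leq0$, the integral is at least $\mathrm{e}^{-o(k)}\|s\|^2$. Comparing with \eqref{eq:below}, we find
\[
(k-k_1)\varphi_j(x)\leq k(\rho_j(x)+5\epsilon)+o(k).
\]
The claim follows.

\textbf{Step 4}. We pass to the limit. Let $K_j=\{\varphi_j=0\}$, so that $\theta^n_{\varphi_j}=\mathbf{1}_{K_j}\theta^n$ by (P2). By Step~3, $K_j\subseteq\{\rho_j\geq-5/j\}$. The latter sets decrease to $K$, so $\theta^n(K_j\setminus K)\to0$. Together with \eqref{eq:mass}, this gives $\theta^n(K_j\triangle K)\to0$. This is the convergence in total variation.

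Since $\sup\varphi_j=0$, the sequence $(\varphi_j)$ is relatively compact in $L^1$. Let $\psi$ be the limit of a subsequence. We may assume that $\sum\theta^n(K_j\triangle K)<\infty$ along it. Step~3 gives $\psi\leq\varphi$. Moreover $\psi\geq\limsup\varphi_j$ everywhere, so $\psi=0$ almost everywhere on $K$. By (P2), $\theta_\psi^n\geq\mathbf{1}_K\theta^n=\theta_\varphi^n$. The first part of (P3) forces equality, and the second part then gives $\psi=\varphi$.
\end{proof}

\section{The case of curves}\label{sec:curves}
The assumption $n\geq2$ is necessary in both theorems. Let $X=\mathbb{P}^1$ and $L=\mathcal{O}(1)$, with the Fubini--Study metric. A flag is now a point $p$.

\begin{example}
The potential $\varphi_{p,t}$ has mass $1-t$ and Lelong number $t$ at $p$. By upper semicontinuity, a limit as in Theorem~\ref{thm:B} of mass $1-t$ has Lelong number at least $t$ at some point. So the model potential with two poles of weight $1/4$, which has mass $1/2$, is not such a limit. This remains true if $p$ is allowed to move.
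\end{example}

\begin{example}
Choose an affine coordinate $z$ centered at $p$ in which the metric has weight $\log(1+|z|^2)$. For $a\in(0,1)$, let $A_{p,a}w$ be the average of $w$ on the circle $|z|^2/(1+|z|^2)=a$. The section $z^{ka}$ attains its norm $\|z^{ka}\|$ on this circle. Applying the sub-mean inequality to $s/z^{ka}$, we get
\[
c_p[0](a)-c_p[w](a)\leq A_{p,a}w .
\]
Identify $X$ with the unit sphere of $\mathbb{R}^3$, and let $f$ be the product of the three coordinates. For every $p$, the function $f$ changes sign on the circles of an open set of parameters $a$. By compactness,
\[
\gamma=\sup_p\int_0^1(A_{p,a}f)_+\dd a<\int_Xf_+\,\theta .
\]
Take $u=0$, $w=\epsilon f$ and $\tau=0$. The left-hand side of \eqref{eq:A} is at most $\epsilon\gamma$. By \eqref{eq:easy}, \eqref{eq:BB} and the differentiability of $\mathrm{E}\circ P$ \cite[Theorem~B]{BB10}, the right-hand side is $\epsilon\int_Xf_+\theta+o(\epsilon)$. So \eqref{eq:A} and \eqref{eq:iso} fail for small $\epsilon$.
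\end{example}

In the proof of Theorem~\ref{thm:A}, the valuation depends on $\tau$. This is why \eqref{eq:dp} has the supremum inside the integral. We do not know the answer to the following question.

\begin{question}
For $n\geq2$ and $p>1$, is $d_p(u,w)^p$ equal to $n!\sup_\nu\int_{\Delta_\nu}|c_\nu[u]-c_\nu[w]|^p\dd x$?
\end{question}

\end{document}
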